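\documentclass[a4paper,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact degree exponents and a small-world transition in
structured scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain rigorously the degree exponent of the Klemm--Egu{\'\i}luz
deactivation model for any number $m$ of active nodes and any bias
$a>0$. It is $\gamma=2+a/(m-1)$ if deactivation precedes activation,
and $\gamma=2+(a-1)/m$ in the opposite order, provided $a>1$. In the
latter version the network condenses for $a\le1$: almost all nodes
have minimal degree, and the rest follow an explicit law with exponent
$1+a$. The diameter is linear in the size $N$ precisely when there is
no condensation. For $a<1$ its mean is of order $N^{1-m(1-a)}$,
$\ln^2N$ or $\ln N$, according as $a$ is above, at or below $1-1/m$.
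The model therefore has a small-world phase without any rewiring.
\end{abstract}

\maketitle

\section{Introduction}

Many real networks combine a scale-free degree distribution
$P(k)\propto k^{-\gamma}$ \cite{ba} with strong clustering and short
distances \cite{ws}. A simple mechanism for the first two features is
the deactivation model of Klemm and Egu{\'\i}luz \cite{ke}. Only $m$
active nodes receive links, and they are deactivated with a
probability inversely proportional to their in-degree plus a bias $a$.
The model has served as a test case for epidemic spreading on
clustered networks \cite{ek,mv}.

By treating the normalization of the deactivation probability as a
constant, Ref.~\cite{ke} obtained $\gamma=2+a/m$. V\'azquez,
Bogu\~n\'a, Moreno, Pastor-Satorras and Vespignani \cite{vbmpv} showed
that this value is incorrect at finite $m$, and that the exponent
depends on the order of the update steps (models A and B). They solved
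the two cases in which only two nodes compete for deactivation, model
A with $m=2$ and model B with $m=1$. For larger $m$ they measured
$\gamma$ numerically. Their simulations at $a=m$ also indicated a
linear diameter (see also Ref.~\cite{ke2}) and, in model B, a nearest
neighbor degree growing as an undetermined power of $N$. Later
generalizations still take the normalization to be constant
\cite{tian,xu}, and the approximate exponent has remained in use
\cite{v20}. We know of no exact exponent for three or more competing
nodes. Small-world behavior has been obtained by adding long-range
links to the model \cite{ke2,tian}.

In this paper we determine the exponent of both models for all $m$ and
$a$, without a continuous or mean-field approximation. The idea is
that the competitors of a long-lived node form a copy of the model
with one node fewer, whose mean normalization is fixed by a sum rule.
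We then derive the growth exponent of the nearest neighbor degree.
Finally we find the range of parameters in which the diameter is
linear, and show that at small bias model B is a small world.

\section{Deactivation model}

The seed is a complete graph of $m$ active nodes, with links directed
from younger to older nodes. At step $t=1,\dots,N$, node $t$ is added
and sends a link to every active node. One active node is then
deactivated, with probability proportional to $1/(a+k^{\rm in})$,
where $a>0$ and $k^{\rm in}$ is its in-degree. In model A ($m\ge2$)
node $t$ is activated after this choice. In model B ($m\ge1$), the
rule of Ref.~\cite{ke}, it is activated before the choice and takes
part in it.

Both models are instances of one Markov chain, which we call the
$n$-chain. Its state is a set $x=\{x_1,\dots,x_n\}$ of distinct
positive integers, the ages of $n$ \emph{incumbents}. At each step a
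\emph{newcomer} of age $x_0=0$ joins them. Candidate
$i\in\{0,\dots,n\}$ is removed with probability $p_i=g(x)w(x_i)$,
where
\begin{equation}
w(k)=\frac1{b+k},\qquad g(x)=\Big[\sum_{i=0}^n w(x_i)\Big]^{-1},
\end{equation}
and the ages of the other $n$ candidates increase by one. Note that
\begin{equation}
\frac{b}{n+1}\le g\le b .
\label{gb}
\end{equation}
The \emph{lifetime} $L$ of a node is its age at removal. The final
degree of an added node is $k_{\min}+L$, with the dictionary
\begin{equation}
\begin{array}{llll}
\text{A:}& n=m-1,& b=a+1,& k_{\min}=m+1,\\[2pt]
\text{B:}& n=m,& b=a,& k_{\min}=m.
\end{array}
\label{dict}
\end{equation}
Indeed, in model B the age is $k^{\rm in}$. In model A it is
$k^{\rm in}-1$, and the newcomer is the node added one step earlier.

We write $X_t$ for the state after $t$ steps and $\E_x$ for the
expectation given $X_0=x$. The seed corresponds to
$o=\{1,\dots,n\}$. Every state leads to $o$, by removing its
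incumbents in turn. Every state can be reached from $o$, by keeping
only the $n$ newcomers that arrive at the appropriate times. Since
$o\to o$ is also possible, the chain is irreducible and aperiodic.

Throughout, $c$ and $C$ are positive constants that depend only on $n$
and $b$ and may change from line to line. The symbol $\sim$ means that
the ratio tends to one, and $\asymp$ that it lies between two such
constants.

\subsection{A sum rule}

The mean age of the removed candidate is
\begin{equation}
\sum_{i=0}^n p_ix_i=g\sum_{i=0}^n[1-b\,w(x_i)]=(n+1)g-b .
\label{removed}
\end{equation}
The total age $A(x)=\sum_ix_i$ gains $n$ at each step and loses the
removed age. Its mean increment is thus $(n+1)(\theta_n-g)$, with
\begin{equation}
\theta_n=\frac{b+n}{n+1}.
\end{equation}
Summing over $T$ steps gives
\begin{equation}
\E_x\sum_{t=0}^{T-1}[g(X_t)-\theta_n]
=\frac{A(x)-\E_xA(X_T)}{n+1}.
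\label{sum}
\end{equation}
This is an exact counterpart of the self-consistency condition of
Ref.~\cite{ke}, in the spirit of Little's law \cite{little}.

\subsection{Reduction to a smaller chain}

Tag an incumbent of age $\ell$, and let $y$ be the set of the other
$n-1$ ages. We use the same letter $g$ for the $(n-1)$-chain, so that
\[
g(x)=\frac{g(y)}{1+w(\ell)g(y)} .
\]
Each untagged candidate is therefore removed with the probability it
has in the $(n-1)$-chain, divided by $1+w(\ell)g(y)$.

Let $Y$ be the $(n-1)$-chain started at $y$, and put $g_j=g(Y_{j-1})$.
If ${\cal E}$ is any event concerning the untagged nodes during the
next $T$ steps, multiplication along paths gives
\begin{multline}
\Prob({\cal E},\ \text{the tagged node survives $T$ steps})\\
=\E_y\Big[\mathbf 1_{\cal E}\prod_{j=1}^T
\frac1{1+w(\ell+j-1)g_j}\Big].
\label{tag}
\end{multline}
For a node that has just become an incumbent, $\ell=1$. Setting
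$W_k=\prod_{j=1}^k[1+w(j)g_j]^{-1}$, we get
\begin{equation}
\begin{split}
\Prob_y(L>k)&=\E_yW_k,\\
\Prob_y(L=k)&=w(k)\,\E_y[W_k\,g_k].
\end{split}
\label{life}
\end{equation}

\section{Degree distribution}

Equations (\ref{sum}) and (\ref{life}) suggest that $W_k$ decays as
$k^{-\alpha}$, with
\begin{equation}
\alpha=\theta_{n-1}=1+\frac{b-1}{n}.
\end{equation}
To prove this we must show that the boundary term in Eq.~(\ref{sum})
is negligible, and that rare histories with small $g_j$ do not
dominate $\E_yW_k$. We do both by induction on $n$, assuming $b>1$
until Sec.~\ref{cond}.

The induction hypothesis $H_n$ is that there are $C$ and
$\delta\in(0,1)$ such that, for \emph{all} states $x$ and all $T\ge1$,
\begin{equation}
\E_x\sum_{t=0}^{T-1}[g(X_t)-\theta_n]\ge-CT^{1-\delta}.
\label{H}
\end{equation}
For $n=0$ we have $g=b=\theta_0$, so $H_0$ holds.

\subsection{Survival of a tagged node}

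Assume $H_{n-1}$. Define $V_k=k^\alpha W_k$ and
$Z_k=\sum_{j\le k}w(j)(g_j-\alpha)$. Then
\begin{multline}
\ln V_k+Z_k=\alpha\Big[\ln k-\sum_{j\le k}w(j)\Big]\\
+\sum_{j\le k}\big\{w(j)g_j-\ln[1+w(j)g_j]\big\}.
\label{VZ}
\end{multline}
The terms of the last sum lie between $0$ and $C/j^2$. The right-hand
side is therefore bounded by a constant, and it converges on every
path.

We cut $Z_k$ into the blocks
\[
\Delta_l=\sum_{l^2\le j<(l+1)^2}w(j)(g_j-\alpha),\qquad l\ge1 .
\]
A block has $2l+1$ terms, so it and its partial sums are at most $C/l$
in absolute value. Replacing $w(j)$ by $w(l^2)$ changes it by at most
$C/l^2$. Let $e_l$ be the expectation of $\Delta_l$ given
$Y_0,\dots,Y_{l^2-1}$. The Markov property and $H_{n-1}$ give
\begin{equation}
e_l\ge-Cl^{-1-\delta}.
\label{el}
\end{equation}
Since $e^{-2\Delta_l}\le1-2\Delta_l+C/l^2$, the conditional
expectation of $e^{-2\Delta_l}$ is at most $1+Cl^{-1-\delta}$. The
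product of these bounds converges, so $\E_ye^{-2Z_k}\le C$. By
Eqs.~(\ref{VZ}) and (\ref{life}),
\begin{equation}
\E_yV_k^2\le C,\qquad \Prob_y(L\ge k)\le Ck^{-\alpha},
\label{unif}
\end{equation}
uniformly in $y$ and $k\ge1$.

We next show that $Z_k$ converges. The martingale
$\sum_l(\Delta_l-e_l)$ has increments bounded by $C/l$, and so
converges almost surely. By Eq.~(\ref{sum}), all partial sums of
$\E_y(g_j-\alpha)$ are at most $A(y)/n$. As $w$ decreases, summation
by parts gives $\E_yZ_k\le w(1)A(y)/n$. Hence the partial sums of
$\E_ye_l$ are bounded above, and with Eq.~(\ref{el}) this implies
$\sum_l\E_y|e_l|<\infty$. Thus $Z_k$ has a finite limit almost surely.
In view of Eqs.~(\ref{VZ}) and (\ref{unif}), for each $y$,
\begin{equation}
V_k\to V\in(0,\infty)\quad\text{almost surely and in $L^1$.}
\label{V}
\end{equation}

\subsection{Closing the induction}

By Eq.~(\ref{sum}), $H_n$ amounts to an upper bound on
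$\E_xA(X_T)-A(x)$. Consider first one of the initial incumbents. Since
$\alpha>1$, $H_{n-1}$ provides a fixed $T_0$ with
$\E_y\sum_{j\le T_0}g_j\ge T_0+1$ for all $y$. By Eq.~(\ref{tag}), an
incumbent of age $\ell$ survives $T_0$ steps with probability at most
\[
1-\frac{T_0+1}{\ell}+\frac{C}{\ell^2}\le\frac{\ell}{\ell+T_0},
\]
where the inequality holds for $\ell\ge\ell_0$, a constant.

Let $\xi_t$ be the age of this incumbent, set to zero after its
removal. After the first $\ell_0$ steps, $\E_x\xi_t$ cannot increase
over a block of $T_0$ steps. It never increases by more than one in a
single step. Therefore
\begin{equation}
\E_x\xi_t\le\xi_0+\ell_0+T_0\qquad\text{for all }t .
\label{xi}
\end{equation}

Any other incumbent of age $k$ in $X_T$ arrived $k$ steps earlier, and
is present with probability at most $Ck^{-\alpha}$. Adding the two
contributions,
\[
\E_xA(X_T)-A(x)\le C+C\sum_{k\le T}k^{1-\alpha}\le CT^{1-\delta'},
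\]
with $\delta'=\min(\alpha-1,1/2)$. This is $H_n$. Equations
(\ref{H})--(\ref{xi}) thus hold for every $n\ge1$.

Let $M_t$ be the largest age in $X_t$. Equations (\ref{unif}) and
(\ref{xi}) give $\Prob_o(M_t>K)\le CK^{1-\alpha}+C/K$ for all $t$. The
laws of $X_t$ are then tight, so the chain is positive recurrent and
converges to a stationary law $\pi_n$. Dividing Eq.~(\ref{sum}) by
$T$, and using $A\ge0$ on one side and $H_n$ on the other, we find
\begin{equation}
\sum_x\pi_n(x)g(x)=\theta_n .
\label{mean}
\end{equation}

\subsection{Exponents of models A and B}

By the ergodic theorem, the fraction of nodes removed at age $k$
converges almost surely. Its limit $q(k)$ is the probability that a
newcomer to the stationary chain has lifetime $k$, and the limiting
degree distribution is $P(k)=q(k-k_{\min})$. Equation (\ref{mean})
gives at once
\begin{equation}
P(k_{\min})=q(0)=\frac{b+n}{b(n+1)} .
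\label{pmin}
\end{equation}

Let $\nu(y)$ be the stationary probability that the newcomer is kept
and that the other incumbents then form the set $y$. The total mass of
$\nu$ is $1-q(0)>0$. For $k\ge1$, Eq.~(\ref{life}) gives
\begin{equation}
k^{1+\alpha}q(k)=k\,w(k)\sum_y\nu(y)\,\E_y[V_k\,g_k].
\end{equation}
For fixed $j$, the convergence of $Y$ to $\pi_{n-1}$ and
Eq.~(\ref{mean}) imply $\E_y[V_jg_k]\to\alpha\E_yV_j$ as $k\to\infty$.
Replacing $V_k$ by $V_j$ costs at most $b\,\E_y|V_k-V_j|$, so
Eq.~(\ref{V}) yields $\E_y[V_kg_k]\to\alpha\E_yV$. The bound
(\ref{unif}) allows us to take this limit inside the sum over $y$.
Hence
\begin{equation}
P(k)\sim{\cal C}\,k^{-1-\alpha},\qquad
{\cal C}=\alpha\sum_y\nu(y)\,\E_yV,
\label{tail}
\end{equation}
with $0<{\cal C}<\infty$. Through the dictionary (\ref{dict}) we
arrive at our main result,
\begin{equation}
\boxed{\;
\begin{aligned}
\text{model A:}\quad&\gamma=2+\frac{a}{m-1}&&(a>0),\\
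\text{model B:}\quad&\gamma=2+\frac{a-1}{m}&&(a>1).
\end{aligned}\;}
\label{main}
\end{equation}
The second moment thus diverges exactly for $a\le m-1$ in model A and
for $a\le m+1$ in model B. For the usual choice $a=m\ge2$,
\begin{equation}
\gamma_{\rm A}=3+\frac1{m-1},\qquad \gamma_{\rm B}=3-\frac1m ,
\label{am}
\end{equation}
and $P(k_{\min})=2/(m+1)$ in both models.

For $n=1$ we have $g_j=b$ and $V=\Gamma(2b+1)/\Gamma(b+1)$, so that
${\cal C}=\Gamma(2b)/\Gamma(b-1)$. The exponent, the amplitude and
Eq.~(\ref{pmin}) then agree with both exact solutions of
Ref.~\cite{vbmpv}. Equation (\ref{am}) accounts for the ranges
$3<\gamma_{\rm A}\le4$ and $\gamma_{\rm B}<3$ inferred there from
simulations. Klemm and Egu{\'\i}luz \cite{ke} measured a cumulative
exponent of $1.9$ at $a=m$, in a run that they compare with a
Barab\'asi--Albert network with $m=10$. For this $m$, Eq.~(\ref{am})
gives exactly $\gamma_{\rm B}-1=1.9$.

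\subsection{Condensation in model B}
\label{cond}

Now let $b\le1$, which occurs only in model B. Call a step a
\emph{replacement} if the newcomer is kept, and let $U_T$ count the
replacements in the first $T$ steps. Up to a bounded error, $U_N$ is
the number of nodes of degree greater than $m$.

For $n=1$ an incumbent has $L\ge k$ with probability
\[
F(k)=\prod_{j=1}^{k-1}\frac{b+j}{2b+j}\asymp k^{-b},
\]
and $L=k$ with probability \cite{vbmpv}
\begin{equation}
f(k)=\frac{\Gamma(1+2b)}{\Gamma(b)}\,
\frac{\Gamma(b+k)}{\Gamma(1+2b+k)}\asymp k^{-1-b}.
\end{equation}
The truncated mean $\mu(T)=\sum_{k\le T}F(k)$ is of order $T^{1-b}$
for $b<1$, and of order $\ln(1+T)$ for $b=1$. For general $n$ we bound
$\E U_T$ by the truncation argument familiar from renewal theory
\cite{erickson}.

Since $g_j\le b$, we have $W_k\ge F(k+1)$ on every path. Each new
incumbent therefore has $\E\min(L,T)\ge\mu(T)$, whatever the past. The
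sum of $\min(L,T)$ over the first $T$ newcomers is at most $2nT$,
because each of the first $2T$ steps has $n$ incumbents. Thus
\begin{equation}
\E_xU_T\le2nT/\mu(T).
\label{Uup}
\end{equation}

Conversely, a step with an incumbent of age $j$ fails to be a
replacement with probability at most $(b+j)/(2b+j)$. The gap $G$ from
one replacement to the next therefore has $\Prob(G\ge k)\le F(k)$, and
so $\E\min(G,T)\le\mu(T)$, whatever the past. If $x$ contains an age
at most $K$, the first step is a replacement with probability at least
$c_K=b/(2b+K)$. On that event the truncated gaps following the
replacements in the first $T$ steps add up to at least $T$. Thus
\begin{equation}
\E_xU_T\ge c_KT/\mu(T).
\label{Ulow}
\end{equation}
Combining the two bounds,
\begin{equation}
\E U_N\asymp
\begin{cases}N^a,&a<1,\\ N/\ln N,&a=1.\end{cases}
\label{U}
\end{equation}
The fraction of nodes of degree $m$ therefore tends to one in
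probability. The singular behavior found in Ref.~\cite{vbmpv} at
$a=m=1$ extends to the whole region $a\le1$, for every $m$.

It remains to find the degrees of the other nodes for $n\ge2$. Fix
$K$, and call a replacement \emph{crowded} if, just after it, another
incumbent has age at most $K$. Let $r_j$ be the probability that step
$j$ of the reduced chain $Y$ is a replacement. By Eq.~(\ref{tag}), the
mean number of replacements that a new incumbent survives during the
next $T$ steps is at least $\sum_{j\le T}F(j+1)r_j$. After a crowded
replacement, Eq.~(\ref{Ulow}) applies to $Y$ and gives
\begin{align*}
\sum_{j\le T}F(j+1)r_j&\ge\sum_{i\le T}f(i+1)\sum_{j\le i}r_j\\
&\ge c_K\sum_{i\le T}\frac{i\,f(i+1)}{\mu(i)}\equiv\Lambda_T .
\end{align*}
The terms of the last sum are of order $1/i$ for $b<1$ and
$1/(i\ln i)$ for $b=1$, so $\Lambda_T\to\infty$.

Each replacement is survived by only $n-1$ incumbents. The number
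$U_N^*$ of crowded replacements in the first $N$ steps hence obeys
\[
\Lambda_T\,\E U_N^*\le(n-1)(\E U_N+T).
\]
Letting $N\to\infty$ and then $T\to\infty$ shows that
$\E U_N^*/\E U_N\to0$.

After an uncrowded replacement, and for fixed $k$, the chain $Y$ makes
no replacement in $k$ steps with probability $1-O(1/K)$. In that case
$g_j=b-O(1/K)$ for $j\le k$. By Eq.~(\ref{life}), the new incumbent
has lifetime $k$ with probability $f(k)+O(1/K)$. As $K$ is arbitrary,
\begin{equation}
\lim_{N\to\infty}
\frac{\E\,\#\{\text{nodes of degree }m+k\}}
     {\E\,\#\{\text{nodes of degree}>m\}}=f(k)
\label{condlaw}
\end{equation}
for all $k\ge1$, $m\ge1$ and $a\le1$. Outside the condensate, the
in-degree distribution is therefore independent of $m$. Its exponent
$\gamma=1+a$ meets Eq.~(\ref{main}) at $a=1$.

\section{Degree correlations}

We return to $b>1$. Let $k_{nn,i}$ be the mean degree of the neighbors
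of node $i$, and let $\langle\cdot\rangle_N$ be the average over all
nodes after $N$ steps. Writing $\partial j$ for the set of neighbors
of $j$,
\[
\sum_ik_{nn,i}=\sum_jk_j\sum_{i\in\partial j}\frac1{k_i}
\le\sum_jk_j^2 .
\]

A matching lower bound holds in every realization. A node $j$ of
in-degree $K\ge2m$ is linked to the $K$ nodes that follow it. At least
$K-m$ of these are inactive at the end of step $j+K$. They received
all their incoming links from the same group of $K$ nodes, so their
degrees add up to at most $2mK$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\in\partial j}\frac1{k_i}\ge\frac{(K-m)^2}{2mK}\ge\frac K{8m}.
\]
Nodes with $K<2m$ contribute a bounded amount to
$\langle k^2\rangle_N$, while $k_{nn,i}\ge1$. It follows that
\begin{equation}
\langle k_{nn}\rangle_N\asymp\langle k^2\rangle_N .
\label{knn}
\end{equation}
For $\gamma>3$ both sides have bounded mean, by Eq.~(\ref{unif}) and
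its analogue for the finitely many seed nodes, which is obtained by
shifting the index $j$ in $w(j)$.

Let now $\gamma<3$, that is, $\alpha<2$. By Eq.~(\ref{unif}), some
newcomer among the first $N$ has a lifetime above
$\lambda N^{1/\alpha}$ with probability at most $C\lambda^{-\alpha}$.
The squares of the lifetimes below this level have a mean sum at most
$C\lambda^{2-\alpha}N^{2/\alpha}$. The seed nodes have finite
lifetimes by Eq.~(\ref{xi}). Hence $N^{-2/\alpha}\sum_jk_j^2$ is
bounded in probability.

For the lower bound, cut the trajectory into independent excursions
from $o$. By Eq.~(\ref{V}), the first newcomer reaches age $k$ with
probability at least $ck^{-\alpha}$. The chain cannot visit $o$ while
this node has an age above $n$, so age $k$ is then reached within the
first $n+1$ excursions. Each excursion thus contains an age at least
$k$ with probability at least $ck^{-\alpha}/(n+1)$. The number of
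completed excursions grows linearly in $N$, so the largest degree
obeys
\[
\Prob(k_{\max}<\epsilon N^{1/\alpha})\le e^{-c\epsilon^{-\alpha}}+o(1).
\]
Since $\sum_jk_j^2\ge k_{\max}^2$, Eq.~(\ref{knn}) shows that
\begin{equation}
\langle k_{nn}\rangle_N\ \text{is of order}\ N^{(3-\gamma)/(\gamma-1)},
\end{equation}
in the sense that the ratio and its inverse are bounded in
probability. For model B with $a=m\ge2$, the power law observed in
Ref.~\cite{vbmpv} is therefore $N^{1/(2m-1)}$.

\section{Diameter and shortest path length}

Let $D_N$ be the diameter of the undirected network. Let $Q_t$ count
the steps up to $t$ that deactivate the oldest active node.

Each added node links to the oldest active node, and successive oldest
nodes are adjacent because the active nodes form a clique. These nodes
form a path of length $Q_N$, and every node is within distance one of
it. Conversely, suppose that node $t$ links to an earlier node $s$. A
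step in $(s,t]$ that deactivates the oldest node removes $s$ or an
older node that was active after step $s$. There are at most $m$ such
nodes, so $Q_t-Q_s\le m$. The same holds for seed nodes, with $s=0$.
Therefore
\begin{equation}
d(s,t)\ge\frac{|Q_t-Q_s|}{m},\qquad
\frac{Q_N}{m}\le D_N\le Q_N+2 ,
\label{DQ}
\end{equation}
where $d$ is the graph distance.

\subsection{The linear phase and its boundary}

For $b>1$ the chain is positive recurrent, so $Q_N/N$ tends almost
surely to a positive constant. By Eq.~(\ref{DQ}), the diameter and the
average shortest path length are almost surely of order $N$. This
covers model A for all $a>0$ and model B for $a>1$.

For $b=1$, the inequality $Q_N\le U_N$ and Eq.~(\ref{U}) give
$\E D_N\le CN/\ln N$. If $m=1$ then $Q_N=U_N$, and this order is
exact. The apparently linear growth reported in Ref.~\cite{vbmpv} at
$a=m=1$ thus carries a logarithmic correction.

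\subsection{The small-world transition}

Let $b<1$ and put $\eta=n(1-b)$. The oldest node is removed with
probability $g(X_t)w(M_t)\asymp1/M_t$, so
\begin{equation}
\E Q_N\asymp\sum_{t<N}\E\frac1{M_t}.
\label{QM}
\end{equation}
We need the distribution of the largest age $M_t$ up to constants.

Give the incumbents fixed labels $1,\dots,n$, with a newcomer taking
the label of the node it replaces. For a vector $u$ of positive
integers define
\[
\Phi(u,x)=\prod_{i=1}^n\frac{u_i^{\,b}}{u_i+x_i}.
\]
We write $u+t$ for the vector with components $u_i+t$. If $u+1$ is
lowered to $u$ during one step, the denominator of a surviving
incumbent does not change. That of a replaced incumbent goes from
$u_i+1+x_i$ to $u_i+1$. We thus have the identity
\begin{equation}
\frac{\E_x\Phi(u,X_1)}{\Phi(u+1,x)}=
\Big[1+\sum_{i=1}^n\frac{p_ix_i}{u_i+1}\Big]
\prod_{i=1}^n\Big(\frac{u_i}{u_i+1}\Big)^{b}.
\label{phi}
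\end{equation}
Because $p_ix_i\le g\le b$ and $1+b/(u_i+1)\le(1+1/u_i)^b$, the
right-hand side is at most one. Iterating,
\begin{equation}
\E\Phi(u,X_t)\le\Phi(u+t,o)\le\prod_i(u_i+t)^{b-1}.
\label{phiup}
\end{equation}

We now prove a matching lower bound when all the $u_i$ are equal, and
write their common value in place of the vector. By
Eq.~(\ref{removed}), $\sum_ip_ix_i=nb-(n+1)(b-g)$, where
$b-g=bg\sum_{i\ge1}w(x_i)$. The right-hand side of Eq.~(\ref{phi}) is
then at least
\[
1-\frac C{u^2}-\frac Cu\sum_{i=1}^n\frac1{1+x_i}.
\]
Fix $K$ and $t$. For $0\le s\le t$ put $v_s=K+t-s$ and
$\varphi_s=\E\Phi(v_s,X_s)$. Then
$\varphi_s\le\varphi_0\asymp(K+t)^{-\eta}$, and for $s<t$
\begin{equation}
\varphi_s-\varphi_{s+1}\le\frac{C\varphi_0}{v_s^2}
+\frac C{v_s}\sum_i\E\frac{\Phi(v_s,X_s)}{1+X_{s,i}} .
\label{loss}
\end{equation}
Now $\Phi(v_s,x)/(1+x_i)\le v_s^{b-1}\Phi(u',x)$, where $u'_i=1$ and
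the other components of $u'$ equal $v_s$. By Eq.~(\ref{phiup}), each
expectation in Eq.~(\ref{loss}) is at most
\[
C\varphi_0\Big[\frac{v_s(1+s)}{K+t}\Big]^{b-1}
\le C\varphi_0\,[\min(v_s,1+s)]^{b-1},
\]
where we used $v_s+1+s>K+t$. We sum over $s$, treating separately the
terms with $v_s\le1+s$ and the remaining ones, for which
$v_s>(K+t)/2$. This gives
\[
\frac{\varphi_0-\varphi_t}{\varphi_0}\le
C\sum_{v>K}v^{b-2}+\frac{Ct^{b}}{K+t}\le CK^{b-1}.
\]
For $K$ above a constant, and all $t$, we obtain
\begin{equation}
\E\Phi(K,X_t)\ge\varphi_0/2\ge c\,(K+t)^{-\eta}.
\label{philow}
\end{equation}

These bounds translate into bounds on $M_t$. When $M_t\le K$ we have
$\Phi(K,X_t)\ge2^{-n}K^{-\eta}$, so Eq.~(\ref{phiup}) gives
\[
\Prob(M_t\le K)\le2^n[K/(K+t)]^\eta .
\]
For the converse, take an integer $R$. If $x_i>RK$, then
\[
\frac{K^b}{K+x_i}\le2R^{-b}\frac{(RK)^b}{RK+x_i}.
\]
Applying Eq.~(\ref{phiup}) with $u_i=RK$ and the other components
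equal to $K$, we see that the event $M_t>RK$ contributes at most
$2nR^{-b}(K+t)^{-\eta}$ to $\E\Phi(K,X_t)$. For a large fixed $R$ this
is less than half of the bound (\ref{philow}). Since
$\Phi(K,x)\le K^{-\eta}$ everywhere, it follows that
$\Prob(M_t\le RK)\ge c[K/(K+t)]^\eta$. We conclude that
\begin{equation}
\Prob(M_t\le K)\asymp\Big(\frac K{K+t}\Big)^{\eta}
\end{equation}
for all $t$ and all $K$ above a constant, the upper bound being valid
for every $K$.

For $t\ge2$ we therefore have
\[
\E\frac1{M_t}=\sum_{K\ge1}\frac{\Prob(M_t\le K)}{K(K+1)}\asymp
\begin{cases}
t^{-\eta},&\eta<1,\\
t^{-1}\ln t,&\eta=1,\\
t^{-1},&\eta>1.
\end{cases}
\]
Substituting in Eqs.~(\ref{QM}) and (\ref{DQ}), we obtain for model B
\begin{equation}
\boxed{\;\E D_N\asymp
\begin{cases}
N,&a>1,\\
N^{1-m(1-a)},&1-1/m<a<1,\\
\ln^2N,&a=1-1/m>0,\\
\ln N,&0<a<1-1/m.
\end{cases}\;}
\label{diam}
\end{equation}

The neighbors of a node of degree $m$ form a clique. For $m\ge2$ and
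$a\le1$, Eq.~(\ref{U}) then shows that the average clustering
coefficient tends to one in probability. For $a<1-1/m$ the network
thus has both the high clustering and the logarithmic distances that
define a small world \cite{ws}.

\section{Discussion and conclusions}

We have found the degree exponent of the deactivation model over its
whole parameter range, Eqs.~(\ref{main}) and (\ref{condlaw}). The
derivation explains why a constant normalization gives the wrong
value. The weight of a hub is negligible, so the normalization that it
experiences is that of a system with one candidate fewer. Its decay is
governed by $\theta_{n-1}$, whereas the overall mean normalization is
$\theta_n$. The dependence on the order of the update steps is just
the shift of $n$ and $b$ in Eq.~(\ref{dict}).

The chain-like geometry described in Ref.~\cite{vbmpv} is confirmed
for model A, and for model B with $a>1$. It does not extend to smaller
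bias, where long-lived hubs span large parts of the network's history
and act as shortcuts.

The threshold $m(1-a)=1$ in Eq.~(\ref{diam}) is also the point beyond
which $m$ independent renewal processes with tail index $a$ have only
finitely many common renewals \cite{ab,sw}. This analogy, together
with the known relation between Bessel processes and the ages of their
excursions \cite{nik}, suggested the function $\Phi$. The incumbents
are not independent, however, and the proof uses neither fact.

Some questions remain open. For $n\ge2$ we have no closed form for the
amplitude ${\cal C}$ in Eq.~(\ref{tail}). For $a<1$ we have determined
the order of the mean diameter but not its fluctuations. On the line
$a=1$ with $m\ge2$ we have only the upper bound $N/\ln N$. It would
also be interesting to study percolation and epidemic spreading for
$a<1$, where arguments based on a linear diameter \cite{vbmpv,mv} no
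longer apply.

\end{document}
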